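\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\gl}{\mathfrak{gl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Gaussian law for the BPS numbers of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Mironov-Morozov-Morozov-Sleptsov that the LMOV numbers of a knot are Gaussian in the genus when the color is large. An explicit knot disproves it. We prove it for torus knots, with a restriction on the color for the trefoil, and for closed braids with many full twists. For every knot it holds on a logarithmic scale whenever the top genus grows quadratically.
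\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Large $N$ duality repackages the quantum invariants of a knot as integers which count membranes in the resolved conifold \cite{OV,LMV}. Each of these BPS numbers carries a color, a charge and a genus. We study their dependence on the genus when the color is large.

Let $K\subset S^3$ be a knot with zero framing. Let $W_\lambda(K)$ be its unreduced HOMFLY-PT invariant colored by a partition $\lambda$, as a function of $q$ and $a=q^N$. Put $z=q^{-1/2}-q^{1/2}$ and $y=z^2$. The BPS numbers, or LMOV numbers, $N_{R,g,Q}$ are defined by
\begin{equation}\label{eqn:LMOV}
\begin{gathered}
\log\sum_\lambda W_\lambda(K)s_\lambda[X]=\sum_{d\geq1}\frac1d\,\psi_d\Big(\frac1y\sum_{R,Q}P_{R,Q}(y)\,a^Qs_R[zX]\Big),\\
P_{R,Q}(y)=\sum_{g\geq 0}N_{R,g,Q}\,y^g.
\end{gathered}
\end{equation}
Here $R$ runs over nonempty partitions, $Q\in\frac12\bZ$, and square brackets denote plethystic substitution. The Adams operation $\psi_d$ raises $q^{1/2}$, $a^{1/2}$ and the variables $X$ to the $d$-th power. Liu-Peng \cite{LP} proved that $\sum_QP_{R,Q}\,a^Q\in\bZ[y,a^{\pm1/2}]$ for every $R$.

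The tables of \cite{Checks} led to the following conjecture.

\begin{conjecture*}[Mironov-Morozov-Morozov-Sleptsov \cite{MMMS}]
For any knot, asymptotically for large $R$, the numbers $N_{R,g,Q}$ follow a Gaussian curve in $g$, up to an overall sign. Its height, center and width may depend on $K$, $R$ and $Q$.
\end{conjecture*}

To our knowledge no case of the conjecture has been proved. Throughout the paper $n=|R|$, and $G=\deg P_{R,Q}$ is the top genus. We set
\[
\mu=\frac{G}{\sqrt5},\qquad \sigma^2=\frac{2G}{5\sqrt5},\qquad \xi=\frac{g-\mu}{\sigma}.
\]
Our first result is that the conjecture is false.

\begin{theorem}\label{thm:false}
Let $K_*$ be the connected sum of three trefoils and two genus one knots defined in \eqref{eqn:Kstar}. For large $n$, every partition $R$ of $n$, and $Q=5-9n/2$, we have $G\geq 3n^2$ and
\[
N_{R,g,Q}=I_R\big(\xi e^{-\xi^2/2}+O(n^{-1/2})\big),\qquad I_R\neq0,
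\]
uniformly in $R$ and $g$.
\end{theorem}

These numbers change sign at the center, and their absolute values have two peaks. No choice of parameters makes them Gaussian. On the other hand, the conjecture is true for two large families. Let $\Delta^2$ be the positive full twist on $m\geq2$ strands.

\begin{theorem}\label{thm:true}
Let $K$ be the closure of one of the following braids, and let $w$ be the writhe of that braid.
\begin{enumerate}
\item The standard braid on $m$ strands of the torus knot $T_{m,p}$, where $p>m$.
\item The braid $\Delta^{2t}\gamma$, where $\gamma$ is any braid on $m$ strands which closes to a knot, and $t\geq t_0(\gamma)$.
\end{enumerate}
Let $n$ be large and let $R$ be any partition of $n$. If $K$ is the trefoil, assume that $R$ has at most $n/3$ rows. Then $P_{R,Q}\neq0$ exactly when $Q=j-(w+m)n/2$ with $j\in\{0,\dots,mn\}$. For these charges $G$ is given by \eqref{eqn:G} and has order $n^2$, and
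\[
N_{R,g,Q}=\frac{P_{R,Q}(1)}{\sqrt{2\pi}\,\sigma}\big(e^{-\xi^2/2}+O(n^{-1/2})\big),\qquad P_{R,Q}(1)\neq0,
\]
uniformly in $R$, $Q$ and $g$.
\end{theorem}

The same $\mu$ and $\sigma$ describe the tails for an arbitrary knot.

\begin{theorem}\label{thm:tails}
Let $K$ be any knot and let $\epsilon>0$. Consider a sequence of pairs $(R,Q)$ with $n\to\infty$ and $G\geq\epsilon n^2$. If $\omega/(n^{7/4}\log n)\to\infty$ and $\omega/n^2\to0$, then for either sign
\[
\log\frac{\sum_{\pm(g-\mu)\geq\omega}|N_{R,g,Q}|}{\sum_g|N_{R,g,Q}|}\sim-\frac{\omega^2}{2\sigma^2}.
\]
\end{theorem}

Such sequences exist whenever the degree of the colored Jones polynomial grows quadratically (Remark \ref{rem:slope}). The constant $1/\sqrt5$ is visible for small colors. In the table for $8_{20}$ and $R=(4)$ in \cite{MMMS}, the first column has $G=25$ and peaks at $g=11$, while $25/\sqrt5\approx11.2$.

The shape of the distribution is decided near $y=1$, that is, near $q=(3-\sqrt5)/2$. For the knots of Theorems \ref{thm:false} and \ref{thm:true}, we show that at this point the single color $\lambda=(n)$ dominates the logarithm in \eqref{eqn:LMOV}. The law is Gaussian when the normalized symmetric invariant stays away from zero there. We construct $K_*$ so that its limit has a simple zero there.

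Binomial coefficients were proposed as the source of the Gaussian shape in \cite{MMMS}. A similar shape was observed numerically for closed strings by Huang-Klemm-Mari\~no-Tavanfar \cite{HKMT} and Alexandrov-Klemm-Pioline \cite{AKP}. The spectral curve of Brini-Eynard-Mari\~no \cite{BEM} describes torus knots at fixed genus, whereas the genera that matter here have order $n^2$.

\begin{remark}
The charge in Theorem \ref{thm:false} is at a bounded distance from the lowest one. We do not know whether every nontrivial knot is Gaussian for most charges.
\end{remark}

\subsection*{Outline}
Section \ref{sec:homfly} expresses the BPS numbers through traces of braids and bounds them for all knots. Section \ref{sec:large} finds the large color limit of $P_{R,Q}$ for $|q|<1$ and constructs $K_*$. Section \ref{sec:genus} converts estimates in $q$ into estimates for the coefficients in $y$. The three theorems are deduced in Section \ref{sec:law}.

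\section{Colored HOMFLY-PT invariants and BPS numbers}\label{sec:homfly}

We fix $r\in(0,1)$. The letters $C$ and $c$ denote positive constants which may depend on the knot and on $r$, but not on the colors, the charge, the genus or $q$. Fractional powers of $q$ refer to any fixed value of $\log q$.

\subsection{Partitions}
We use \cite{Mac} for symmetric functions. A partition $\lambda$ has $\ell(\lambda)$ rows, $\cor(\lambda)$ removable corners and transpose $\lambda'$. Repeating each row $m$ times gives $\lambda^{[m]}$. Put
\[
\|\lambda\|^2=\sum_i\lambda_i^2,\qquad b(\lambda)=\sum_i(i-1)\lambda_i,\qquad e(\lambda)=\sum_{i<j}\lambda_i\lambda_j.
\]
Let $c(\square)$ and $h(\square)$ be the content and the hook length of a box. The sum of the contents is
\[
\kappa(\lambda)=b(\lambda')-b(\lambda)=\tfrac12(\|\lambda\|^2-\|\lambda'\|^2).
\]
Define
\[
H_\lambda=\prod_{\square\in\lambda}(1-q^{h(\square)}),\qquad
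D_\lambda=s_\lambda\Big[\frac{1-a}{1-q}\Big]=\frac{q^{b(\lambda)}}{H_\lambda}\prod_{\square\in\lambda}(1-aq^{c(\square)}).
\]
For $0\leq j\leq|\lambda|$, let $\tau_j(\lambda)$ be $b(\lambda)$ plus the sum of the $j$ smallest contents.

\begin{lemma}\label{lem:partitions}
\begin{enumerate}
\item We have $[a^j]D_\nu=(-1)^jq^{\tau_j(\nu)}E_{\nu,j}(q)$, where $E_{\nu,j}$ is a power series with nonnegative coefficients and $E_{\nu,j}(0)\geq1$.
\item For $|q|\leq r$ we have $|\log H_\nu|\leq C\sqrt{|\nu|}$ and $|E_{\nu,j}|\leq e^{C\sqrt{|\nu|}}$. If $\ell(\nu)\leq m$, then $|E_{\nu,j}|$ is bounded in terms of $m$ and $r$ only.
\item The function $\tau_j+\kappa$ is nondecreasing in the dominance order.
\item Let $\lambda^1,\dots,\lambda^l$ have total size $n$, and let $\alpha$ be the partition formed by all their rows. If $\sum_s i_s=j$, then
\[
\sum_s\tau_{i_s}\big((\lambda^s)^{[m]}\big)\geq\tau_j\big((n)^{[m]}\big)-m\,e(\alpha).
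\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear from the product formula.

Every rim hook contains a corner, and a corner lies in at most $h$ rim hooks of length $h$. So $\nu$ has at most $h\sqrt{2|\nu|}$ hooks of length $h$, which bounds $\log H_\nu$. For $j\geq1$ let $c_*$ be the $j$-th smallest content. Bounding the coefficient of $v^j$ in $\prod(1+vr^{c(\square)})$ by means of its value at $v=r^{-c_*}$ gives
\[
H_\nu(r)E_{\nu,j}(r)\leq\prod_\square(1+r^{|c(\square)-c_*|}).
\]
Each content occurs at most $\sqrt{|\nu|}$ times. If $\ell(\nu)\leq m$, each content and each hook length occurs at most $m$ times. This proves (2).

The number $\tau_j(\nu)+\kappa(\nu)$ is $b(\nu')$ plus the sum of the $j$ smallest contents. Moving a box to a higher row increases its column and its content. This proves (3).

For (4), note that $\tau_j$ is the minimum, over sets $S$ of $j$ boxes, of
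\[
\sum_{\square\in S}(\text{column}-1)+\sum_{\square\notin S}(\text{row}-1).
\]
Cut the diagrams $(\lambda^s)^{[m]}$ into $m\times\alpha_i$ rectangles, and place these side by side to fill $(n)^{[m]}$. No row index increases. The column indices in the $i$-th rectangle increase by $\alpha_1+\dots+\alpha_{i-1}$, for a total of $m\,e(\alpha)$.
\end{proof}

\subsection{Closed braids}
Let $V_\lambda$ be the simple $U_q(\gl_N)$-module of highest weight $\lambda$. Its quantum dimension and twist are
\[
d_\lambda=(q/a)^{|\lambda|/2}D_\lambda,\qquad\theta_\lambda=a^{|\lambda|/2}q^{\kappa(\lambda)}.
\]
The braid group on $m$ strands acts on $\Hom(V_\nu,V_\lambda^{\otimes m})$. Let $M_\lambda^\nu$ be the dimension of this space. It is zero unless $\nu\geq\lambda^{[m]}$ in the dominance order, and it is $1$ for $\nu=\lambda^{[m]}$. Put
\[
\delta=\delta_\lambda^\nu=\kappa(\nu)-\kappa(\lambda^{[m]})\geq0.
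\]
We rescale the action by multiplying each generator by $q^{\|\lambda'\|^2/2}$. Then $\Delta^2$ acts by $q^\delta$. Let $\chi_\lambda^\nu(\beta)$ be the trace of a braid $\beta$ in the rescaled action.

If $\beta$ has writhe $w$ and closes to $K$, the character expansion \cite{LZ} reads
\begin{equation}\label{eqn:braid}
W_\lambda(K)=u^{|\lambda|}\hW_\lambda,\qquad
\hW_\lambda=q^{-w\|\lambda\|^2/2}\sum_{|\nu|=m|\lambda|}\chi_\lambda^\nu(\beta)D_\nu,
\end{equation}
where $u=a^{-(w+m)/2}q^{m/2}$. For $T_{m,p}$ we have $w=(m-1)p$, and the Rosso-Jones formula \cite{RJ,LZ} says
\begin{equation}\label{eqn:RJ}
\chi_\lambda^\nu=c_\lambda^\nu\,q^{p\delta/m},\qquad\text{where}\quad\psi_ms_\lambda=\sum_\nu c_\lambda^\nu s_\nu.
\end{equation}
The integer $c_\lambda^\nu$ is the trace of an $m$-cycle on the classical multiplicity space, so $|c_\lambda^\nu|\leq M_\lambda^\nu$.

\begin{lemma}\label{lem:trace}
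If $\gamma$ is a braid with $L$ crossings, then $|\chi_\lambda^\nu(\gamma)|\leq M_\lambda^\nu|q|^{-6L\delta}$ for $0<|q|\leq1/2$.
\end{lemma}

\begin{proof}
The eigenvalues of a rescaled generator are $\pm q^{(\kappa(\pi)-\kappa(\lambda^{[2]}))/2}$, where $V_\pi\subset V_\lambda^{\otimes2}$ and $V_\nu\subset V_\pi\otimes V_\lambda^{\otimes(m-2)}$. For such $\pi$ we have $\pi\geq\lambda^{[2]}$ and $\nu\geq\pi\cup\lambda^{[m-2]}$. Moreover
\[
\kappa(\pi\cup\lambda^{[m-2]})=\kappa(\pi)+\kappa(\lambda^{[m-2]})-(m-2)\sum_i\pi_i'\lambda_i',
\]
and the last sum is largest for $\pi=\lambda^{[2]}$. Hence $0\leq\kappa(\pi)-\kappa(\lambda^{[2]})\leq\delta$.

For $q>0$ the generators are self-adjoint, so
\[
|\chi_\lambda^\nu(\gamma)|\leq M_\lambda^\nu\max(q,q^{-1})^{L\delta/2}.
\]
The traces of $\gamma$ on the weight spaces of $V_\lambda^{\otimes m}$ are Laurent polynomials in $q^{1/2}$. So is $\chi_\lambda^\nu(\gamma)$, since the Kostka matrix is unitriangular. Thus $q^{L\delta/2}\chi_\lambda^\nu(\gamma)$ is a polynomial in $q^{1/2}$ of degree at most $2L\delta$, bounded by $M_\lambda^\nu$ on $[0,1]$. By Bernstein's inequality for ellipses, it is bounded by $6^{2L\delta}M_\lambda^\nu$ on the unit disk. Finally $36\leq|q|^{-11/2}$.
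\end{proof}

\subsection{The plethystic logarithm}
Suppose that $W_\lambda(K)=u^{|\lambda|}\hW_\lambda$ for some monomial $u$ in $a^{1/2}$ and $q^{1/2}$. M\"obius inversion of \eqref{eqn:LMOV} gives
\begin{equation}\label{eqn:PF}
\sum_QP_{R,Q}\,a^Q=\frac{(1-q)^2}{q}\,(uq^{1/2})^nF_R,
\end{equation}
where
\begin{equation}\label{eqn:F}
F_R=\sum_{d|n}\sum_{l\geq1}\frac{(-1)^{l-1}\mob(d)}{dl}\sum_{\lambda^1,\dots,\lambda^l}
\Big\langle\psi_d\prod_{s=1}^l s_{\lambda^s}\Big[\frac{X}{1-q}\Big],s_R\Big\rangle\prod_{s=1}^l\psi_d\hW_{\lambda^s}.
\end{equation}
Here $\mob$ is the M\"obius function, and the $\lambda^s$ are nonempty partitions of total size $n/d$. There are at most $n3^n$ terms. Expanding in power sums bounds each scalar product by
\begin{equation}\label{eqn:crude}
(n!)^2(1-|q|)^{-n}.
\end{equation}
By Lemma \ref{lem:trace}, $F_R$ has a pole of order $O(n^2)$ at $q=0$. Therefore $G\leq Cn^2$ for every knot.

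\subsection{A bound for all knots}
The next proposition is needed only for Theorem \ref{thm:tails}. Garoufalidis-L\^e \cite{GL} bound the coefficients of the colored Jones polynomial, and van der Veen \cite{vdV} bounds degrees for colors with one row or column. We need a bound $e^{o(n^2)}$ for all partitions.

\begin{proposition}\label{prop:bound}
For every knot, $n\geq2$ and $y\in[-4,0]$, we have
\[
|P_{R,Q}(y)|\leq\exp(Cn^{3/2}\log n).
\]
\end{proposition}

\begin{proof}
For a matrix over $\bZ[q^{\pm1/2}]$, add the absolute values of all the coefficients in a column, and take the maximum over columns. This norm is submultiplicative.

On the vector representation $V$, the braiding sends $v_i\otimes v_j$ to
\[
v_j\otimes v_i\ \ (i<j),\qquad q^{1/2}v_i\otimes v_i\ \ (i=j),\qquad v_j\otimes v_i-z\,v_i\otimes v_j\ \ (i>j).
\]
Let $U$ be the $k$-th quantum symmetric or exterior power of $V$, with its monomial basis. The quotient map $V^{\otimes k}\to U$ has norm at most $1$. Lift a monomial to an increasing word, and carry $v_i$ across it. Once the term containing $z$ has been chosen, the moving letter is no larger than any later letter, so there is no further branching. Hence the crossing $V\otimes U\to U\otimes V$ has norm at most $2k+1$. Decreasing words give the same bound for the opposite crossing.

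Now let $U$ be a tensor product of $l$ such powers, of total degree $k$. It is a quotient of $V^{\otimes k}$, so both crossings on $U\otimes U$ have norm at most $(2k+1)^{kl}$. Write $K$ as a closed braid on $m$ strands, and let $1\leq N\leq mk+1$. The quantum trace of the braid on $U^{\otimes m}$ has norm at most $N^{mk}(2k+1)^{Ckl}$. Its exponents are $O(k^2)$, because the operator is induced by a braid with $O(k^2)$ crossings on $V^{\otimes mk}$.

Let $|\lambda|=k$. Apply the Giambelli formula and expand each hook as $\sum\pm h_ie_j$. This writes $s_\lambda$ as a signed sum of at most $k^{2\sqrt k}$ products, each of at most $2\sqrt k$ complete or elementary functions. Thus, for $1\leq N\leq mk+1$, the Laurent polynomial $\hW_\lambda|_{a=q^N}$ has exponents $O(k^2)$ and norm at most $\exp(Ck^{3/2}\log2k)$.

Let $|q|=e^{-1/n}$ and $dk\leq n$. By \eqref{eqn:braid}, $\hW_\lambda$ is a polynomial in $a$ of degree at most $mk$. The points $q^{dN}$, $1\leq N\leq mk+1$, are at distance at least $c/n$ from each other. Lagrange interpolation bounds the sum of the absolute values of the $a$-coefficients of $\psi_d\hW_\lambda$ by $\exp(Ck^{3/2}\log n)$. Equations \eqref{eqn:PF}--\eqref{eqn:crude} now give the required bound on $|q|=e^{-1/n}$. The symmetry $q\mapsto q^{-1}$ and the maximum principle give it on $|q|=1$.
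\end{proof}

\section{The large color limit}\label{sec:large}

\subsection{Dominance of the symmetric color}
For a tuple of nonempty partitions of total size $n$, let $\alpha$ be the partition formed by all their rows, and put $k=n-\alpha_1$. Then
\begin{equation}\label{eqn:e}
e(\alpha)=\tfrac12(n^2-\|\alpha\|^2)\geq nk/2.
\end{equation}

\begin{proposition}\label{prop:dominance}
Fix $C_0,\Gamma,\epsilon>0$, and let $0\leq j\leq C_0n$. Suppose that the $\hW_\lambda$ are polynomials in $a$. Suppose that there are numbers $o$ and $o(\lambda,i)$, $0\leq i\leq j$, with the following properties, where $o(\lambda,i)=+\infty$ is allowed.
\begin{enumerate}
\item For $0<|q|\leq r$,
\[
|[a^i]\hW_\lambda|\leq e^{C_0\sqrt{|\lambda|}}(2|\lambda|)^{C_0(|\lambda|-\lambda_1)}|q|^{o(\lambda,i)}.
\]
\item For every tuple $(\lambda^s)$ of total size $n$ with $k\geq1$, and whenever $\sum_si_s=j$,
\[
\sum_so(\lambda^s,i_s)\geq o+\Gamma e(\alpha)-C_0k.
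\]
\end{enumerate}
If $\Gamma-2\ell(R)/n\geq\epsilon$ and $n$ is large in terms of $C_0,\epsilon,r$, then for $0<|q|\leq r$
\[
[a^j]F_R=\frac{q^{b(R)}}{H_R}\Big([a^j]\hW_{(n)}+O\big(|q|^{o+\epsilon n/4}\big)\Big).
\]
\end{proposition}

\begin{proof}
To a term of \eqref{eqn:F} we attach the tuple consisting of $d$ copies of $\lambda^1,\dots,\lambda^l$, and its invariants $\alpha$ and $k$. The only term with $k=0$ is
\[
\hW_{(n)}\,s_R(1,q,q^2,\dots)=\hW_{(n)}\,q^{b(R)}/H_R.
\]
We claim that the scalar product in any other term is at most
\begin{equation}\label{eqn:pairing}
e^{C\sqrt n}\,n^{Ck}\,|q|^{b(R)-k\ell(R)}.
\end{equation}
If $d\geq2$, then $k\geq n/2$ and $b(R)\leq n\ell(R)/2\leq k\ell(R)$. So the claim follows from \eqref{eqn:crude}.

Let $d=1$ and $x=|q|$. The difference $h_{n-k}h_1^k-\prod_s s_{\lambda^s}$ is Schur positive. The substitution $X\mapsto X+qX+q^2X+\cdots$ preserves Schur positivity, coefficient by coefficient in $q$. So the scalar product is at most
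\[
\Big\langle(h_{n-k}h_1^k)\Big[\frac X{1-x}\Big],s_R\Big\rangle=(1-x)^{-k}\sum\frac{x^{b(R^-)}}{H_{R^-}(x)}.
\]
The sum is over the at most $n^k$ ways of removing $k$ boxes from $R$ one at a time, leaving $R^-$. Removing one box lowers $b$ by less than $\ell(R)$. It lowers by one the hook lengths in its row, which are distinct, and those in its column, which are also distinct. Since $\prod_{h\geq2}(1-x^h)/(1-x^{h-1})=(1-x)^{-1}$, it multiplies $1/H$ by at most $(1-x)^{-2}$. This proves \eqref{eqn:pairing}.

For a given $k\geq1$ there are at most $n^{Ck}$ choices of a term and of the exponents $i_s$. The product of the prefactors in (1) is at most $e^{C\sqrt n}n^{Ck}$. By (2) and \eqref{eqn:e}, the terms with $k\geq1$ contribute at most
\[
e^{C\sqrt n}\,|q|^{o+b(R)}\sum_{k\geq1}\big(n^C|q|^{\epsilon n/2-C_0}\big)^k.
\]
Since $|H_R|\leq e^{C\sqrt n}$, the proposition follows.
\end{proof}

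\subsection{Positivity for torus knots}
The following lemma can also be deduced from the parity theorem of Hogancamp-Mellit \cite{HM}. We give a direct proof by the method of Gessel-Krattenthaler for cylindric partitions \cite{GK}.

\begin{lemma}\label{lem:positive}
For $T_{m,p}$, all the nonzero coefficients of the $q$-expansion of $[a^j]\hW_{(n)}$ have the same sign.
\end{lemma}

\begin{proof}
The coefficient $c_{(n)}^\nu$ is the value of $s_\nu$ on the set of $m$-th roots of unity. It vanishes unless $\ell(\nu)\leq m$ and the numbers $l_i=\nu_i+m-i$ are distinct modulo $m$. In that case it is the sign of the permutation which puts their residues in the order $m-1,\dots,0$. Also $\kappa(\nu)-\sum_i\binom{l_i}2$ depends only on $m$ and $n$. By \eqref{eqn:RJ} and the Jacobi-Trudi formula, $\hW_{(n)}$ is therefore a power of $q$ times
\begin{equation}\label{eqn:det}
[v^{mn}]\det\Big(\sum_{l\geq i,\ l\equiv i'\ (\mathrm{mod}\ m)}v^{l-i}\,q^{\frac pm\left(\binom l2-\binom i2\right)}D_{(l-i)}\Big)_{0\leq i,i'<m}.
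\end{equation}

From each point $(i,k)\in\bZ^2$ allow the steps $(0,1)$, $(1,0)$ and $(1,1)$, with weights
\[
1,\qquad vq^{k+pi/m},\qquad -avq^{k+pi/m}.
\]
We have $\sum_lD_{(l)}v^l=\prod_{k\geq0}(1-avq^k)/(1-vq^k)$. So the summand in \eqref{eqn:det} is the total weight of the paths which start at $(i,0)$ and eventually go straight up in column $l$.

The weights are invariant under translation by $(m,-p)$. The quotient graph is acyclic, because $mk+pi$ increases along every step. By the Lindstr\"om-Gessel-Viennot lemma, \eqref{eqn:det} is a signed sum over families of $m$ disjoint paths in the quotient.

Lift such a family to disjoint paths in the plane, starting at $(i,-p\lfloor i/m\rfloor)$ for $i\in\bZ$. By planarity their final columns $l(i)$ increase strictly with $i$. Since $l(i+m)=l(i)+m$, the difference $l(i)-i$ is constant. The power $v^{mn}$ forces it to equal $n$. So every family has the sign $(-1)^{(m-1)n}$. Its weight is $v^{mn}$ times a power of $q$ times a power of $-a$.
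\end{proof}

\subsection{Torus knots and twisted braids}

\begin{proposition}\label{prop:twisted}
Let $K$, $R$ and $Q=j-(w+m)n/2$ be as in Theorem \ref{thm:true}. Take $r=1/2$, or any $r<1$ for a torus knot. For large $n$,
\begin{equation}\label{eqn:G}
G=1+\frac{wn^2-(m+1)n}2-\tau_j\big((n)^{[m]}\big)-b(R),
\end{equation}
and $P_{R,Q}=\pm q^{-G}h(q)/H_R(q)$. Here $h$ is a polynomial with $|h|\leq C$ on $|q|\leq r$ and $h\geq c$ on $[0,r]$.
\end{proposition}

\begin{proof}
For $0<|q|\leq r$ we have $|\chi_\lambda^\nu|\leq M_\lambda^\nu|q|^{(1+\eta)\delta}$ with $\eta>0$. For a torus knot we take $\eta=p/m-1$, by \eqref{eqn:RJ}. For $\Delta^{2t}\gamma$ we take $\eta=t-6L-1$, by Lemma \ref{lem:trace}. For $0\leq i\leq m|\lambda|$ put
\[
o(\lambda,i)=-\tfrac12w\|\lambda\|^2+\tau_i(\lambda^{[m]}),
\]
and put $o(\lambda,i)=+\infty$ for larger $i$. By Lemma \ref{lem:partitions}(3), the contribution of $\nu$ to $[a^i]\hW_\lambda$ is at most
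\begin{equation}\label{eqn:term}
M_\lambda^\nu\,|E_{\nu,i}|\,|q|^{o(\lambda,i)+\eta\delta}.
\end{equation}
Compare $s_\lambda$ with $h_{\lambda_1}h_1^{|\lambda|-\lambda_1}$ and use the Pieri rule. This gives
\[
\sum_\nu M_\lambda^\nu\leq(\lambda_1+1)^{m^2}(m|\lambda|)^{m(|\lambda|-\lambda_1)}.
\]
So condition (1) of Proposition \ref{prop:dominance} holds. By Lemma \ref{lem:partitions}(4), condition (2) holds with $o=o((n),j)$ and $\Gamma=w-m$. We have $\Gamma=1$ for the trefoil, and $\Gamma\geq3$ for the other torus knots and for large $t$. In all cases we may take $\epsilon=1/3$.

We turn to $\lambda=(n)$. The partitions which occur are $\nu=(n+k_1,\dots,n+k_m)$ with $\sum k_i=0$. For these,
\[
\delta=\tfrac12\sum k_i^2-\sum ik_i\geq\tfrac12\sum k_i^2,\qquad M_{(n)}^\nu\leq(1+k_1-k_m)^{m^2}.
\]
The second bound holds because $M_{(n)}^\nu$ is a weight multiplicity in the $\gl_m$-module of highest weight $\nu$. For $\nu_0=(n)^{[m]}$ the trace is $\pm1$. Hence $[a^j]\hW_{(n)}=\pm q^oA(q)$, where by \eqref{eqn:term}
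\[
|A-E_{\nu_0,j}|\leq C(m,r)\sum_{(k_i)\neq0}(1+k_1-k_m)^{m^2}|q|^{\eta\sum k_i^2/2}.
\]
The sum is over nonincreasing integer sequences with sum zero. It is bounded independently of $n$ and $j$, and it tends to $0$ as $q\to0$. So $A$ is bounded and $A(0)\geq1$. For $t\geq t_0(\gamma)$ the right side is at most $1/2$, so $A\geq1/2$ on $[0,r]$. For a torus knot, Lemma \ref{lem:positive} gives $A\geq A(0)\geq1$ on $[0,r]$.

Define $G$ by \eqref{eqn:G}. Proposition \ref{prop:dominance} and \eqref{eqn:PF} give
\[
\pm q^GH_RP_{R,Q}=(1-q)^2A(q)+O(|q|^{n/12}).
\]
The right side has a nonzero limit at $q=0$, so $G$ is the degree of $P_{R,Q}$. The left side is the required polynomial $h$.
\end{proof}

\subsection{Knots with highly twisted bands}
Let $K_1$ and $K_2$ be framed knots. Present $K_i$ as a long knot with blackboard framing, and replace it by two parallel strands with opposite orientations. This gives a tangle $B_i$ with four ends. Turn $B_1$ through a right angle, compose it with $B_2$, and close up. The result is a knot diagram of writhe zero. The knot $J(K_1,K_2)$ it represents bounds a plumbing of two annuli with cores $K_1$ and $K_2$.

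Let $L(m,f)$ be the torus knot $T_{m,4m+1}$ with framing $m(4m+1)+f$.

\begin{proposition}\label{prop:bands}
Let $J=J(L(m_1,f_1),L(m_2,f_2))$ with $f_1,f_2\geq3$. For every $\lambda$,
\[
d_\lambda W_\lambda(J)\equiv1+\cor(\lambda)\big((m_1-1)a^{f_1}+(m_2-1)a^{f_2}\big)\pmod{a^6}.
\]
\end{proposition}

For symmetric colors, stabilization under twisting is studied in \cite{CKN}. Torus knots with a reverse parallel are studied in \cite{MSSS}. The estimate \eqref{eqn:HY} below is a case of the Hausdorff-Young inequality of Jiang-Liu-Wu \cite{JLW}, and we include its proof.

\begin{proof}
The left side is a Laurent polynomial in $a$ with coefficients rational in $q^{1/2}$. So it is enough to fix $\lambda$ and $q\in(0,1)$, put $a=q^N$, and show that the two sides differ by $O(a^6)$ as $N\to\infty$. For such $q$ the modules form a $C^*$-tensor category, and the quantum trace $\Tr$ is positive and spherical \cite{NT}.

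A simple constituent $Y$ of $V_\lambda\otimes V_\lambda^*$ has highest weight $(\pi_1,\pi_2,\dots,-\varpi_2,-\varpi_1)$, where $\pi$ and $\varpi$ are partitions of a common size $|Y|$. For a module of this form,
\[
\theta_Y=a^{|Y|}q^{\kappa(\pi)+\kappa(\varpi)},\qquad d_Y=O(a^{-|Y|}).
\]
The multiplicities $m_Y$ do not depend on $N$ for large $N$. The trivial module has multiplicity $1$. The only module with $|Y|=1$ is the adjoint, and it has multiplicity $\cor(\lambda)$.

Let $\Pi_Y$ be the isotypic projection, and let $\langle K_i\rangle_Y$ be the framed invariant of $K_i$. The tangle $B_i$ acts by $\sum_Y\langle K_i\rangle_Y\Pi_Y/d_Y$. Write $\mathcal F$ for the rotation through a right angle. We claim that
\begin{equation}\label{eqn:HY}
|\Tr(\mathcal F(\Pi_Y)\Pi_{Y'})|\leq m_Yd_Y\,m_{Y'}d_{Y'}/d_\lambda.
\end{equation}
Indeed $\Pi_Y$ is a sum of $m_Y$ terms $\iota\iota^*$, with $\iota:Y\to V_\lambda^*\otimes V_\lambda$ an isometry. Bending one leg of $\iota$ and of $\iota^*$ gives maps $\phi:V_\lambda\otimes Y\to V_\lambda$ and $\phi':V_\lambda^*\to Y\otimes V_\lambda^*$ with
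\[
\mathcal F(\iota\iota^*)=(\phi\otimes1)(1\otimes\phi').
\]
By Schur's lemma $\phi\phi^*$ and $\phi'^*\phi'$ are scalars, and both have trace $d_Y$. So $\|\phi\|^2=\|\phi'\|^2=d_Y/d_\lambda$. Hence $\|\mathcal F(\Pi_Y)\|\leq m_Yd_Y/d_\lambda$, which proves \eqref{eqn:HY}.

The projection to the trivial module is a cup and a cap divided by $d_\lambda$. So if $Y$ or $Y'$ is trivial, the trace in \eqref{eqn:HY} equals the right side. Therefore
\begin{equation}\label{eqn:plumbing}
d_\lambda W_\lambda(J)=\sum_{Y,Y'}\varepsilon_{Y,Y'}\,m_Ym_{Y'}\langle K_1\rangle_Y\langle K_2\rangle_{Y'},
\end{equation}
where $|\varepsilon_{Y,Y'}|\leq1$, and $\varepsilon_{Y,Y'}=1$ if $Y$ or $Y'$ is trivial.

The Rosso-Jones formula \cite{RJ} holds for any simple module, and gives
\[
\langle L(m,f)\rangle_Y=\theta_Y^f\sum_Zc_Y^Z\,\theta_Z^{4+1/m}d_Z,\qquad\text{where}\quad\psi_mY=\sum_Zc_Y^ZZ.
\]
The modules $Z$ are of the same form as $Y$. Their number and the integers $c_Y^Z$ are bounded as $N\to\infty$. Each nontrivial $Z$ contributes $O(a^3)$ to the sum. The adjoint has character $p_1\bar p_1-1$, so the coefficient of the trivial module in its Adams transform is $\langle p_m,p_m\rangle-1=m-1$. For $f\geq3$ we conclude that
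\[
\langle L(m,f)\rangle_Y=\begin{cases}(m-1)a^f+O(a^6),&|Y|=1,\\ O(a^6),&|Y|\geq2.\end{cases}
\]
Substituting in \eqref{eqn:plumbing} finishes the proof.
\end{proof}

\subsection{The knot $K_*$}
Let $T=T_{2,3}$, and define
\begin{equation}\label{eqn:Kstar}
K_*=T\,\#\,T\,\#\,T\,\#\,J\big(L(2,3),L(4,4)\big)\,\#\,J\big(L(4,5),L(2,6)\big).
\end{equation}
We write $(x)_k=\prod_{i=0}^{k-1}(1-xq^i)$.

\begin{proposition}\label{prop:Kstar}
Let $K=K_*$ and $Q=5-9n/2$. For large $n$ and every partition $R$ of $n$, we have $G=(9n^2-7n)/2+3-b(R)$. For $0<|q|\leq1/2$,
\[
(-1)^nq^GH_RP_{R,Q}=3(1-3q+q^2)(1-q)^2(q)_\infty^3+O(|q|^{n/4}).
\]
\end{proposition}

\begin{proof}
The reduced invariant $W_\lambda/d_\lambda$ is multiplicative under connected sum. By \eqref{eqn:braid} and Proposition \ref{prop:bands}, we have $W_\lambda(K_*)=a^{-9|\lambda|/2}\hW_\lambda$, where $\hW_\lambda$ is a polynomial in $a$ and
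\begin{equation}\label{eqn:Wstar}
\hW_\lambda\equiv\hW_\lambda(T)^3D_\lambda^{-6}\big(1+\cor(\lambda)(a^3+3a^4+3a^5)\big)\pmod{a^6}.
\end{equation}

We apply Proposition \ref{prop:dominance} with $j=5$ and $r=1/2$. The proof of Proposition \ref{prop:twisted} bounds $[a^i]\hW_\lambda(T)$ with the exponent $-\frac32\|\lambda\|^2+\tau_i(\lambda^{[2]})$. At least $|\lambda|$ boxes of $\lambda^{[2]}$ lie below the first row, so $\tau_i(\lambda^{[2]})\geq|\lambda|-i$. All contents of $\lambda$ are at least $\lambda_1-|\lambda|$, so for $i\leq5$
\[
|[a^i]D_\lambda^{-1}|\leq e^{C\sqrt{|\lambda|}}|q|^{-b(\lambda)-i(|\lambda|-\lambda_1)}.
\]
Thus condition (1) holds with
\[
o(\lambda,i)=-\tfrac92\|\lambda\|^2+3|\lambda|-6b(\lambda)-i(1+|\lambda|-\lambda_1).
\]
Put $o=-\frac92n^2+3n-2$. Since $\sum_sb(\lambda^s)\leq b(\alpha)\leq e(\alpha)$, we get for $k\geq1$
\[
\sum_so(\lambda^s,i_s)\geq-\tfrac92n^2+3n+3e(\alpha)-5(1+k)\geq o+3e(\alpha)-8k.
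\]
So condition (2) holds with $\Gamma=3$, and we may take $\epsilon=1$.

It remains to compute the main term. We have $\psi_2h_n=\sum_{i=0}^n(-1)^{n-i}s_{(n+i,n-i)}$, and $\delta=i^2+i$ for the $i$-th summand. By \eqref{eqn:RJ},
\[
\hW_{(n)}(T)=(-1)^nq^{n-3n^2/2}\sum_{i=0}^n(-1)^iq^{i(3i+1)/2}(1-q^{2i+1})\frac{(a)_{n+i}(a/q)_{n-i}}{(q)_{n+i+1}(q)_{n-i}}.
\]
The terms with $i>n/2$ have coefficients $O(|q|^{n^2/4})$. In the other terms, replace the finite products by infinite ones. Euler's pentagonal theorem then shows that the sum equals $(a)_\infty(a/q)_\infty/(q)_\infty$, up to $O(|q|^{n/3})$ in each coefficient of $a^0,\dots,a^5$. Similarly $D_{(n)}^{-1}$ equals $(q)_\infty/(a)_\infty$ to this accuracy.

Since $(a/q)_\infty=(1-a/q)(a)_\infty$, the factors $(a)_\infty$ cancel in \eqref{eqn:Wstar}. Moreover
\[
[a^5]\,(1-a/q)^3(1+a^3+3a^4+3a^5)=3q^{-2}(1-3q+q^2).
\]
Therefore
\[
[a^5]\hW_{(n)}=(-1)^nq^o\big(3(1-3q+q^2)(q)_\infty^3+O(|q|^{n/4})\big).
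\]
Proposition \ref{prop:dominance} and \eqref{eqn:PF} give the stated formula with $G=1-n/2-o-b(R)$. Its right side tends to $3$ as $q\to0$, so $G$ is the degree.
\end{proof}

\section{From the $q$-expansion to the genus expansion}\label{sec:genus}

\subsection{The change of variable}
For $y\notin[-4,0]$ let $q=q(y)$ be the solution of $y=q-2+q^{-1}$ with $|q|<1$. Then
\[
|q|+|q|^{-1}=\tfrac12(|y|+|y+4|).
\]
Let $\rho>0$ and $x=q(\rho)$. It follows that on the circle $y=\rho e^{i\theta}$, $|\theta|\leq\pi$,
\begin{equation}\label{eqn:circle}
xe^{c\theta^2}\leq|q|\leq xe^{C\theta^2},
\end{equation}
uniformly for $\rho$ in a compact subset of $(0,\infty)$. Put $x_0=q(1)=(3-\sqrt5)/2$.

We compare with the polynomials
\[
B_G(y)=\sum_g\binom{G+g}{2g}y^g=q^{-G}\,\frac{1+q^{2G+1}}{1+q}.
\]
Uniformly in $g$,
\begin{equation}\label{eqn:stirling}
\binom{G+g}{2g}=\frac{x_0^{-G}}{(1+x_0)\sqrt{2\pi}\,\sigma}\Big(e^{-\xi^2/2}+O\Big(\frac{G^{-1/2}}{1+\xi^2}\Big)\Big).
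\end{equation}
For $|\xi|\leq G^{1/6}$ this follows from Stirling's formula, which has relative error $O((1+|\xi|^3)G^{-1/2})$ there. For the other $g$ it follows from unimodality.

\subsection{A local limit lemma}

\begin{lemma}\label{lem:local}
Let $P(y)$ be a polynomial with $P=q^{-G}h(q)/H(q)$ for $0<|q|\leq r$. Suppose that $h$ and $\log H$ are holomorphic on $|q|\leq r$, with $|h|\leq C$ and $|\log H|\leq L$, where $1\leq L\leq\sqrt G$.
\begin{enumerate}
\item For $x=q(\rho)$ in a compact subset of $(0,r)$ and all $g$,
\[
H(x)\,[y^g]P=(1+x)h(x)\binom{G+g}{2g}+O(LG^{-1}x^{-G}\rho^{-g}).
\]
\item Suppose that $r>x_0$ and $h=(1-3q+q^2)h_1+O(1/G)$, with $h_1$ holomorphic and $|h_1|\leq C$. Then for all $g$,
\[
H(x_0)\,[y^g]P=(1+x_0)h_1(x_0)\,[y^g]\big((y-1)B_{G-1}\big)+O(LG^{-3/2}x_0^{-G}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Cauchy's formula on $|y|=\rho$ to the polynomial
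\[
S=H(x)P-(1+x)h(x)B_G.
\]
On the ellipse $|q|=r$, and hence inside it, $|S|\leq Ce^{2L}r^{-G}$. This is exponentially smaller than $x^{-G}$.

On the rest of the circle $|q|\leq r$. There we have $|h(q)-h(x)|\leq C|\theta|$ and $|\log H(q)-\log H(x)|\leq CL|\theta|$. These follow from Cauchy's estimates for small $\theta$, and are trivial otherwise. By \eqref{eqn:circle},
\[
|S|\leq Cx^{-G}e^{-cG\theta^2}\big(L|\theta|e^{CL|\theta|}+r^{2G}\big).
\]
Since $L\leq\sqrt G$, the integral over $\theta$ is $O(LG^{-1}x^{-G})$. This proves (1).

For (2), take $\rho=1$ and $S=H(x_0)P-(1+x_0)h_1(x_0)(y-1)B_{G-1}$. We have $1-3q+q^2=q(y-1)=O(|\theta|)$. So the same bound holds with $L\theta^2e^{CL|\theta|}+G^{-1}e^{CL|\theta|}$ in the parentheses. Its integral is $O(LG^{-3/2}x_0^{-G})$.
\end{proof}

\subsection{A lemma on exponential moments}
Put $\Lambda(s)=-\log q(e^s)=2\operatorname{arcsinh}(e^{s/2}/2)$. Then $G\Lambda'(0)=\mu$ and $G\Lambda''(0)=\sigma^2$.

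\begin{lemma}\label{lem:moments}
Let $P=\sum N_gy^g\in\bZ[y]$ have degree $G\geq2$. Suppose that $|P|\leq e^M$ on $[-4,0]$, with $M\geq1$. Then for $|s|\leq1$,
\[
\log\sum_g|N_g|e^{sg}=G\Lambda(s)+O(M\log G).
\]
\end{lemma}

\begin{proof}
The polynomial $f(q)=q^GP$ satisfies $|f(0)|\geq1$, and $|f|\leq e^M$ on the unit disk. Cauchy's formula and \eqref{eqn:circle} give $|N_g|e^{sg}\leq e^{M+G\Lambda(s)}$. This is the upper bound.

By Jensen's formula, $f$ has at most $4M$ zeros in $|q|\leq3/4$. Write $f=f_0f_1$, where $f_0$ is monic with exactly these zeros. Then $|f_1(0)|\geq1$, and $|f_1|\leq e^{CM}$ on the unit disk. Harnack's inequality gives $|f_1|\geq e^{-CM}$ on $|q|\leq2/3$.

Consider the arc $y=e^{s+i\theta}$, $0\leq\theta\leq cG^{-1/2}$. Its image in the $q$-plane lies in $|q|\leq2/3$, and has diameter at least a constant times $G^{-1/2}$. On a continuum of diameter $d$, a monic polynomial of degree $k$ takes a value of modulus at least $(d/4)^k$. By \eqref{eqn:circle}, there is thus a point of the arc where $|P|\geq e^{G\Lambda(s)-CM\log G}$. Since $|P|\leq\sum|N_g|e^{sg}$ on the arc, the lower bound follows.
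\end{proof}

\section{The distribution of the BPS numbers in the genus}\label{sec:law}

\subsection{The Gaussian law}

\begin{proof}[Proof of Theorem \ref{thm:true}]
By \eqref{eqn:braid} and \eqref{eqn:F}, $F_R$ is a polynomial in $a$ of degree at most $mn$. So only the stated charges occur, and by Proposition \ref{prop:twisted} all of them do.

We have $\tau_j((n)^{[m]})\leq mn^2/2+Cn$ and $b(R)\leq n\ell(R)/2$. So \eqref{eqn:G} gives $G\geq cn^2$. By Lemma \ref{lem:partitions}(2), we may apply Lemma \ref{lem:local}(1) with $H=H_R$, $L=C\sqrt n$, $r=1/2$ and $x=x_0$. Since $h(x_0)\geq c$, this and \eqref{eqn:stirling} give
\[
N_{R,g,Q}=\pm\frac{x_0^{-G}h(x_0)}{H_R(x_0)}\cdot\frac{e^{-\xi^2/2}+O(LG^{-1/2})}{\sqrt{2\pi}\,\sigma}.
\]
The first factor, with its sign, is $P_{R,Q}(1)$. The error is $O(n^{-1/2})$.
\end{proof}

\begin{remark}
For a torus knot $r$ is arbitrary, so we may also take $x=(G-g)/(G+g)$ in Lemma \ref{lem:local}(1). By Stirling's formula, $\binom{G+g}{2g}$ then has order $G^{-1/2}x^{-G}\rho^{-g}$. For $g/G$ in a compact subset of $(0,1)$ we obtain
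\[
N_{R,g,Q}=\pm\frac{(1+x)h(x)}{H_R(x)}\binom{G+g}{2g}\big(1+O(n^{-1/2})\big).
\]
In this range the BPS numbers are nonzero, and their sign does not depend on $g$.
\end{remark}

\subsection{Failure of the Gaussian law}

\begin{proof}[Proof of Theorem \ref{thm:false}]
Since $b(R)\leq n^2/2$, Proposition \ref{prop:Kstar} gives $G\geq3n^2$ for large $n$. It also shows that Lemma \ref{lem:local}(2) applies with $L=C\sqrt n$ and $h_1=3(-1)^n(1-q)^2(q)_\infty^3$. Note that $h_1(x_0)\neq0$. For $0\leq g\leq G$,
\begin{align*}
[y^g]\big((y-1)B_{G-1}\big)&=\binom{G+g-2}{2g-2}-\binom{G+g-1}{2g}\\
&=\binom{G+g}{2g}\Big(\frac{5g^2-G^2}{(G+g)^2}+O(G^{-1})\Big).
\end{align*}
The last factor equals $c_1G^{-1/2}\xi+O((1+\xi^2)/G)$ for an absolute constant $c_1>0$. By \eqref{eqn:stirling},
\[
N_{R,g,Q}=\frac{c_1h_1(x_0)\,x_0^{-G}}{\sqrt{2\pi G}\,\sigma H_R(x_0)}\big(\xi e^{-\xi^2/2}+O(LG^{-1/2})\big),
\]
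and $LG^{-1/2}=O(n^{-1/2})$.
\end{proof}

\subsection{Gaussian tails for all knots}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
Regard $g$ as a random variable with probabilities proportional to $|N_{R,g,Q}|$. Put $v=\omega^2/\sigma^2$. Fix a real number $t$, and let $s=t\omega/\sigma^2$. Since $\epsilon n^2\leq G\leq Cn^2$, we have $s\to0$ and $n^{3/2}(\log n)^2/v\to0$. Proposition \ref{prop:bound} and Lemma \ref{lem:moments} give
\[
\frac1v\log\mathbb E\,e^{vt(g-\mu)/\omega}=\frac Gv\big(\Lambda(s)-\Lambda(0)-s\Lambda'(0)\big)+o(1)\longrightarrow\frac{t^2}2.
\]
By the G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ}, $(g-\mu)/\omega$ satisfies a large deviation principle with speed $v$ and rate function $x^2/2$. Applying it to $[1,\infty)$ and to $(-\infty,-1]$ proves the theorem.
\end{proof}

\begin{remark}\label{rem:slope}
Suppose that $K$ has no sequence as in Theorem \ref{thm:tails}. Then for each $\epsilon>0$ we have $G\leq\epsilon|R|^2+C_\epsilon|R|$ for all $R$ and $Q$. Exponentiating \eqref{eqn:LMOV} shows that the $a$-coefficients of $W_{(n)}(K)$ have poles of order at most $\epsilon n^2+O(n)$ at $q=0$ and $q=\infty$. Only powers $a^{O(n)}$ occur. Setting $a=q^2$, we see that the $n$-th colored Jones polynomial has degrees $o(n^2)$. So Theorem \ref{thm:tails} applies to every knot with a nonzero Jones slope, and in particular to every nontrivial alternating knot.
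\end{remark}

\end{document}
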